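\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\def\e{\epsilon}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\G{\mathbb G}
\def\Fc{\mathcal F}
\def\Gc{\mathcal G}
\def\Hc{\mathcal H}
\def\Ic{\mathcal I}
\def\Pc{\mathcal P}
\def\one{\mathbf 1}

\title{The scaling limit of the minimax expected regret\\ in adversarial bandit problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact growth of the minimax expected regret in the $K$-armed bandit problem against an adaptive adversary. For every $K\ge2$, the value function rescaled by the square root of the horizon converges at an algebraic rate, uniformly over initial laws in the Wasserstein space. The limit is the value of a control problem for two Brownian motions in nested filtrations. As an application, we show that for every $K$ the minimax expected regret is asymptotically at least twice the minimax pseudo-regret, and that for two arms its leading constant lies between $1$ and $1.089$. We also solve the partial monitoring game of Bayraktar, Ekren and Zhang, in which the adversary announces his mixed actions, by showing that it has exactly the value of a full information game.
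\end{abstract}

\section{Introduction}

This paper studies the long-time behavior of
\begin{equation}\label{eq:R}
R_T:=\inf_{\text{forecaster}}\ \sup_{\text{adversary}}\ \E\Big[\max_{1\le i\le K}\sum_{t=1}^T\big(g_t^i-g_t^{I_t}\big)\Big],
\end{equation}
the minimax expected regret of the $K$-armed bandit problem. In round $t$, an adversary who knows the past chooses gains $g_t\in[0,1]^K$, and the forecaster chooses an arm $I_t$ and observes only $g_t^{I_t}$. We prove that, for every $K\geq 2$,
\begin{equation}\label{eq:intro}
\lim_{T\to\infty}\frac{R_T}{\sqrt T}=\Gamma_K:=\sup\ \E\bigg[\int_0^1\frac{dB^J_t+dW^J_t}{2\sqrt{p^J_t}}\bigg],\qquad p^i_t:=\P(J=i\,|\,\Fc_t).
\end{equation}
The supremum is over random indices $J$, pairs of filtrations $\F\subset\G$, and $K$-dimensional Brownian motions $B$ in $\F$ and $W$ in $\G$. The two filtrations represent the information of the forecaster and of the adversary. The process $B$ is the innovation of the forecaster's observations, and $W$ is the sampling error of his estimates, which only the adversary sees.

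With full information, the scaling limit of the regret is given by a parabolic PDE in finite dimension \cite{DK}. With bandit feedback the forecaster does not know his own regret, and the natural state is its conditional law. Bayraktar, Ekren and Zhang \cite{BEZ} proposed to analyze this state through PDEs on the Wasserstein space. To make the conditional law computable, they assumed that the adversary announces his mixed action after each round, and they derived a limiting equation formally. Bayraktar, Ekren, He and Zhang \cite{BEHZ} then proved a comparison principle for a related equation, which serves to bound the regret from above. Two questions were left open in \cite{BEZ}: to obtain the exact growth of the regret, and to treat the classical bandit problem, in which nothing is announced. We answer both. Theorem~\ref{thm:main} proves \eqref{eq:intro} for every initial law and with a rate. To our knowledge, even the existence of the limit was not known for any $K\ge 2$.

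Our first application compares notions of regret. Formula \eqref{eq:intro} has two terms, and only the first is available to an adversary who must choose the comparison arm in advance. Taking $W=B$ shows that $R_T$ is asymptotically at least twice the minimax pseudo-regret, and hence at least twice the minimax regret against fixed sequences of gains. For two arms we obtain $1<\Gamma_2<1.089$. Our second application is to the game of \cite{BEZ,BEHZ}. We show that announcing the mixed actions removes the whole cost of partial observation, for every horizon. In particular, the two-armed constant of that game is $1/\sqrt{2\pi}\approx0.399$.

The proof does not use viscosity solutions. For the upper bound we combine minimax duality with Thompson sampling, following \cite{RV,BDKP,LS}. The best arm now depends on the forecaster's own future actions, so the sampling rule has to be found as a fixed point, and a second martingale appears. For the lower bound, the adversary gives all arms the same coin and flips it on rare occasions. Lemma~\ref{lem:coins} shows that $O(\sqrt m)$ flips among $m$ observations let him prescribe the observed sum and hide the true sum, while the observations remain perfectly fair. This is a discrete counterpart of the Brownian bridge strategy of insider trading \cite{Back} composed with the transformation of Jeulin and Yor \cite{JY}; see also \cite{FWY}.

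The closest results on \eqref{eq:R} concern its order of magnitude. It is at least of order $\sqrt{KT}$ \cite{ACFS} and at most of order $\sqrt{KT\log K}$, and the logarithm can be removed for the pseudo-regret \cite{AB}. For large $K$, Bacchiocchi, Cesari and Colomboni \cite{BCC} recently proved a lower bound of order $\sqrt{KT\log K}$ on the realized regret, holding with constant probability. Against fixed sequences, an upper bound $\sqrt{2KT}$ is proved in \cite{LS}; see also \cite{ZL}. None of these bounds identifies the leading constant for a given $K$.

We mention some further literature. The full information problem was solved for two experts by Cover \cite{Cover}, and its limiting equation has now been solved for up to five experts \cite{CD}. Diffusion limits of stochastic and Bayesian bandits are studied in \cite{KK,ZIY}. Maximizing the covariation of a belief martingale with a Brownian motion, as in the first term of \eqref{eq:intro}, appears in games with asymmetric information in the work of De Meyer \cite{DM} and Gensbittel \cite{Gen}. For recent comparison principles on the Wasserstein space we refer to \cite{BEHZ26} and its references.

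Section~2 defines the game and the limiting problem. Section~3 contains two coupling lemmas and the limit theorem. Section~4 presents the applications, and Section~5 proves the results of Section~\ref{sec:price}.

\section{Preliminaries}

\subsection{Notations}

Fix $K\ge2$. Let $[K]=\{1,\dots,K\}$, let $\Delta$ be the simplex of probability vectors on $[K]$, let $e_i$ be the basis vectors of $\R^K$, and put $\one=\sum_ie_i$. Coordinates are written as superscripts. We write $|\cdot|$ and $|\cdot|_1$ for the Euclidean and $\ell^1$ norms, and $\|\cdot\|_r$ for the $L^r$ norm of a random variable. The space $\Pc_1(\R^K)$ of laws with a first moment carries the Wasserstein distance $W_1$. A \emph{fair sign} is a uniform random element of $\{-1,1\}$. The constant $C$ depends only on $K$ and may change from line to line. For $\e\in(0,1]$, put
\[
\rho(x):=\frac1{2\sqrt x},\qquad \rho_\e(x):=\rho(x\vee\e).
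\]
The function $\rho_\e$ is bounded by $\e^{-1/2}$ and is $\e^{-3/2}$-Lipschitz.

Let $J$ be a random element of $[K]$, and let $p_t=\P(J=\cdot\,|\,\Fc_t)\in\Delta$ for a filtration in discrete or continuous time; in the latter case we take the c\`adl\`ag version. We often use that $\E|M^J|\le\sum_i\|M^i\|_2$ for any random vector $M$. The increments of $p$ are orthogonal, and their second moments sum to at most one. Therefore, if time is cut into $n$ equal blocks and $p^\circ_t$ denotes the value of $p$ at the start of the current block, or at the start of the previous one, then
\begin{equation}\label{eq:freeze}
\text{the time average of }\ \E|p_t-p^\circ_t|^2\ \text{ is at most }2/n.
\end{equation}

\begin{lemma}\label{lem:rare}
Let $r>0$. If a random variable $M$ vanishes on $\{\inf_tp^i_t\ge r\}$, then $\E|M1_{\{J=i\}}|\le r^{3/4}\|M\|_4$.
\end{lemma}

\begin{proof}
Let $\tau$ be the first time that $p^i_t<r$. Then $\P(J=i,\tau<\infty)=\E[p^i_\tau1_{\{\tau<\infty\}}]\le r$. Apply H\"older's inequality.
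\end{proof}

\subsection{The bandit game}

An initial regret vector $X_0$ with law $\mu\in\Pc_1(\R^K)$ is shown to the adversary only. In round $t$, the adversary chooses $g_t\in[0,1]^K$ as a measurable function of $X_0$, the past $(I_r,g_r)_{r<t}$ and private randomness. Independently, the forecaster draws $I_t$ from $b_t=\beta_t(h_{t-1})\in\Delta$, where $h_t=(I_r,g_r^{I_r})_{r\le t}$ and $\beta_t$ is measurable. The regret evolves by $X_t=X_{t-1}+g_t-g_t^{I_t}\one$. Denoting the two strategies by $\alpha$ and $\beta$, we set
\[
v_T(\mu):=\inf_\beta\sup_\alpha\E\big[\max_iX^i_T\big],\qquad u_T(\mu):=\frac1{\sqrt T}\,v_T\big((\sqrt T I_K)_\sharp\mu\big).
\]
Thus $R_T=v_T(\delta_0)$.

\subsection{The limiting problem and its discretization}

\begin{definition}
A \emph{system} for $\mu$ consists of a probability space with two filtrations $\F\subset\G$ on $[0,1]$ satisfying the usual conditions, a $K$-dimensional $\F$-Brownian motion $B$, a $K$-dimensional $\G$-Brownian motion $W$, a $\Gc_0$-measurable vector $X$ with law $\mu$, and a random index $J\in[K]$. We write $p_t=\P(J=\cdot\,|\,\Fc_t)$.
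\end{definition}

Put $\Ic^i_\e(B)=\int_0^1\rho_\e(p^i_{t-})\,dB^i_t$, computed in $\F$, and define $\Ic^i_\e(W)$ in the same way in $\G$. For $\e'\in[\e/2,\e]$, the difference $\Ic^i_{\e'}(B)-\Ic^i_\e(B)$ vanishes on $\{\inf_tp^i_t\ge\e\}$ and has $L^4$ norm at most $C\e^{-1/2}$. By Lemma~\ref{lem:rare} and summation over dyadic scales, $\Ic^J_\e(B)$ has a limit $\Ic(B)$ in $L^1$ as $\e\to0$, with
\begin{equation}\label{eq:trunc}
\E|\Ic(B)-\Ic^J_\e(B)|\le C\e^{1/4},\qquad \E|\Ic(B)|\le C.
\end{equation}
The same holds for $W$. The integral in \eqref{eq:intro} means $\Ic(B)+\Ic(W)$, and we define
\begin{equation}\label{eq:U}
U(\mu):=\sup_{\text{systems for }\mu}\E\big[X^J+\Ic(B)+\Ic(W)\big],\qquad\Gamma_K:=U(\delta_0).
\end{equation}
Both $u_T$ and $U$ are $1$-Lipschitz for $W_1$. Indeed, two initial laws can be coupled using independent randomness that is given to the adversary, or added to $\Gc_0$.

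\begin{definition}
An \emph{$n$-stage system} for $\mu$ consists of $X\sim\mu$, a random index $J$, signals $Y_0,\dots,Y_n$ with values in standard Borel spaces, and standard Gaussian vectors $\xi_k,\zeta_k\in\R^K$, $1\le k\le n$, such that
\begin{enumerate}[(i)]
\item $\xi_k$ is a function of $Y_k$ and is independent of $(Y_0,\dots,Y_{k-1})$;
\item $\zeta_k$ is independent of $(X,Y_0,\dots,Y_k,\zeta_1,\dots,\zeta_{k-1})$.
\end{enumerate}
With $q_k=\P(J=\cdot\,|\,Y_0,\dots,Y_k)$, its payoff is
\begin{equation}\label{eq:stage}
\E\Big[X^J+\frac1{\sqrt n}\sum_{k=1}^n\rho_\e(q^J_{k-1})\big(\xi^J_k+\zeta^J_k\big)\Big].
\end{equation}
We denote the supremum of these payoffs by $U_{n,\e}(\mu)$.
\end{definition}

\begin{lemma}\label{lem:stage}
We have $|U(\mu)-U_{n,\e}(\mu)|\le C(\e^{1/4}+\e^{-3/2}n^{-1/2})$.
\end{lemma}

\begin{proof}
Given a system, put
\[
\xi_k=\sqrt n\,(B_{k/n}-B_{(k-1)/n}),\qquad \zeta_k=\sqrt n\,(W_{(k+1)/n}-W_{k/n})\quad(k<n),
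\]
and let $\zeta_n$ be independent of everything. With $Y_0=p_0$ and $Y_k=(p_{k/n},\xi_k)$, this is an $n$-stage system with $q_k=p_{k/n}$. By \eqref{eq:trunc}, \eqref{eq:freeze} and It\^o's isometry, the two payoffs differ by at most the stated amount. The omitted first increment of $W$ costs at most $C(\e n)^{-1/2}$.

Conversely, take an $n$-stage system. Using independent Brownian bridges, construct continuous processes $B$ and $W$ whose increments over $[(k-1)/n,k/n]$ are $\xi_k/\sqrt n$ and $\zeta_k/\sqrt n$. For $(k-1)/n\le t<k/n$, let
\[
\Fc_t=\sigma(Y_0,\dots,Y_{k-1},\,B_{[0,t]}),\qquad \Gc_t=\sigma(X,Y_0,\dots,Y_k,\,B_{[0,k/n]},\,W_{[0,t]}).
\]
Put $\Fc_1=\sigma(Y,B)$ and $\Gc_1=\sigma(X,Y,B,W)$, and complete both filtrations. By (i), $B$ is an $\F$-Brownian motion, and by (ii), $W$ is a $\G$-Brownian motion. Since the bridges are independent of the stage system, $p_{k/n}=q_k$. The same three estimates compare the payoffs.
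\end{proof}

\section{Coupling lemmas and the limit theorem}

The first lemma is the adversary's main tool.

\begin{lemma}[Hiding a sum]\label{lem:coins}
Let $c_1,\dots,c_m$ be independent fair signs with sum $H$, and let $S$ be an independent copy of $H$. There is a rule that draws signs $\sigma_1,\dots,\sigma_m$ successively, the law of $\sigma_l$ depending only on $S$, $c_1,\dots,c_l$ and $\sigma_1,\dots,\sigma_{l-1}$, such that:
\begin{enumerate}[(i)]
\item given $S$, the sequence $\sigma$ is uniform among the sequences with sum $S$, and it is independent of $H$;
\item $\E\,\#\{l:\sigma_l\ne c_l\}\le2\sqrt m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a,r\in[-1,1]$ there is a Markov kernel $Q_{a,r}$ on $\{-1,1\}$ that turns a sign with mean $a$ into a sign with mean $r$, and changes it with probability $|a-r|/2$. Put
\[
H_l=c_1+\dots+c_l,\qquad r_l=\frac{S-\sigma_1-\dots-\sigma_{l-1}}{m-l+1},
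\]
and draw $\sigma_l$ from $Q_{H_l/l,\,r_l}(c_l,\cdot)$.

Suppose inductively that $H_{l-1}$ is independent of $(S,\sigma_{<l})$. Then so is the pair $(H_{l-1},c_l)$. Hence, given $(S,\sigma_{<l},H_l)$, the sign $c_l$ has mean $H_l/l$, and $\sigma_l$ has mean $r_l$. As $r_l$ does not involve $H_l$, it follows that $H_l$ is independent of $(S,\sigma_{\le l})$. Moreover, $r_l$ is the mean prescribed by sampling without replacement from $m$ signs with sum $S$, so $r_{l+1}\in[-1,1]$ when $l<m$. This proves (i).

Unconditionally, $\sigma$ is a sequence of independent fair signs, and $r_l$ is the average of the last $m-l+1$ of them. Thus
\[
\P(\sigma_l\ne c_l)=\tfrac12\E|H_l/l-r_l|\le\tfrac12\big(l^{-1/2}+(m-l+1)^{-1/2}\big),
\]
which gives (ii).
\end{proof}

The second lemma is a form of the martingale central limit theorem.

\begin{lemma}\label{lem:clt}
Let $d_1,\dots,d_L\in\R^K$ be martingale differences for finite $\sigma$-fields $\Hc_0\subset\dots\subset\Hc_L$, with $\E[d_ld_l^\top|\Hc_{l-1}]\le I_K$ and $|d_l|\le\Lambda$, where $\Lambda\ge1$. Let $\upsilon$ be uniform on $[0,1]$ and independent of $\Hc_L$. There is a standard Gaussian vector $\xi$, measurable for $\Hc_L\vee\sigma(\upsilon)$ and independent of $\Hc_0$, such that
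\[
\E\Big|\sqrt L\,\E[\xi\,|\,\Hc_L]-\sum_ld_l\Big|\le C(\Lambda L)^{1/3}.
\]
Also, the quantile coupling of a sum $S$ of $m$ fair signs with a standard normal variable $\xi$ satisfies $\E|S-\sqrt m\,\xi|\le Cm^{1/3}$.
\end{lemma}

\begin{proof}
Work on an atom of $\Hc_0$. Let $\Sigma_l$ be the conditional covariance of $d_l$, and put $d_l'=d_l+(I_K-\Sigma_l)^{1/2}N_l$ with independent standard Gaussian vectors $N_l$. These martingale differences have conditional covariance $I_K$ and third moments at most $C\Lambda$. Let $V=L^{-1/2}\sum_l d'_l$. Replace the $d_l'$ by independent standard Gaussian vectors one at a time, starting from the last. Taylor's formula gives
\[
|\E f(V)-\E f(N_1)|\le C\Lambda L^{-1/2}\sup|D^3f|.
\]
Mollifying a $1$-Lipschitz function at scale $r$, we see that the $W_1$ distance between the laws of $V$ and $N_1$ is at most $C(r+r^{-2}\Lambda L^{-1/2})$. Take $r=(\Lambda L^{-1/2})^{1/3}$, and draw $\xi$ given $V$ from an optimal coupling. All the auxiliary variables can be generated from $\upsilon$. Since $\E[V|\Hc_L]=L^{-1/2}\sum_l d_l$, the first claim follows. For fair signs no Gaussian term has to be added, and the quantile coupling is optimal in dimension one.
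\end{proof}

\begin{theorem}[Limit theorem]\label{thm:main}
For every $K\ge2$ and $T\ge1$,
\[
\sup_{\mu\in\Pc_1(\R^K)}|u_T(\mu)-U(\mu)|\le C\,T^{-1/112}.
\]
In particular, $R_T/\sqrt T\to\Gamma_K$. The same holds if the gains are restricted to $\{0,1\}$.
\end{theorem}

\begin{proof}
\noindent\emph{Step 1: Choice of scales.} The quantities $u_T(\mu)$ and $U(\mu)$ are within $\sqrt T$ and $C$, respectively, of $\int\max_ix^i\,\mu(dx)$. So we may assume that $T$ is large in terms of $K$. Put
\[
\e=T^{-1/28},\qquad n=\lceil\e^{-5}\rceil,\qquad L=\lfloor T/n\rfloor .
\]
Deleting the last $T-nL<n$ rounds changes the value of the game by at most $n$. By \eqref{eq:trunc}, it changes $\sup\E[X_0^J+\sqrt T(\Ic(B)+\Ic(W))]$ by at most $C$. We therefore assume that $T=nL$, and we cut the rounds into $n$ blocks of length $L$. Here $n$ is of order $\e^{-5}$ and $L$ is of order $\e^{-23}$, so that
\begin{equation}\label{eq:scales}
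\e^{-3/2}n^{-1/2}\le\e,\qquad n\e^{-1}L^{1/3}\le C\e^{1/3}\sqrt T.
\end{equation}
By Lemma~\ref{lem:stage}, it suffices to compare $u_T$ with $U_{n,\e}$ up to an error $C\e^{1/4}$. We prove the upper bound for gains in $[0,1]$ and the lower bound for gains in $\{0,1\}$. Throughout, $X_0=\sqrt TX$ with $X\sim\mu$.

\medskip
\noindent\emph{Step 2: Thompson sampling and two martingales.} For the upper bound we may assume, by $W_1$-continuity, that $\mu$ has finite support. If the forecaster rounds his observations down to multiples of $1/T$, the regret differs by at most $1$ from that of the game with rounded gains. So we may assume that the game is finite. By the minimax theorem and Kuhn's theorem, there is an adversary $\alpha$ against which every forecaster has expected regret at least the value. We fix this $\alpha$.

Let $J$ be the smallest index maximizing $X^i_T$. Put $\Fc_t=\sigma(h_t)$, $\Gc_t=\sigma(X_0,(I_r,g_r)_{r\le t})$ and $p_t=\P(J=\cdot\,|\,\Fc_t)$. There is a forecaster for which
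\begin{equation}\label{eq:TS}
b_t=(1-K/T)\,p_{t-1}+\one/T\quad\text{for all }t.
\end{equation}
Indeed, the strategies with all probabilities at least $1/T$ form a compact convex set, and they all give positive probability to the same histories. On those histories the right-hand side of \eqref{eq:TS} is continuous in $\beta$. On the others we define it to be uniform. Brouwer's theorem then gives a fixed point, which we use from now on.

Put $\gamma_t=g_t-\frac12\one$, and define
\[
\hat\gamma_t=\frac{\gamma_t^{I_t}}{b_t^{I_t}}\,e_{I_t},\qquad\bar\gamma_t=\E[\gamma_t\,|\,\Fc_{t-1}],\qquad a_t=\hat\gamma_t-\bar\gamma_t,\qquad w_t=\gamma_t-\hat\gamma_t.
\]
Given $\Gc_{t-1}$ and $g_t$, the vector $\hat\gamma_t$ has mean $\gamma_t$ and second moment matrix $\mathrm{diag}((\gamma^i_t)^2/b^i_t)$. Hence the $a_t$ are $\F$-martingale differences and the $w_t$ are $\G$-martingale differences. Both have conditional covariance at most $\mathrm{diag}(\rho(b_t^i)^2)$, and $|a^i_t|,|w^i_t|\le1/b^i_t$. We have $\gamma_t=\bar\gamma_t+a_t+w_t$, and by \eqref{eq:TS},
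\[
\E[\bar\gamma_t^J-\gamma_t^{I_t}]=\E[(p_{t-1}-b_t)\cdot\bar\gamma_t]\le K/T.
\]
Therefore
\begin{equation}\label{eq:decomp}
\sqrt T\,u_T(\mu)\le \E[X_0^J]+\E\sum_{t=1}^T(a^J_t+w^J_t)+K+1.
\end{equation}

\medskip
\noindent\emph{Step 3: The upper bound.} We first remove the rounds with small sampling probabilities. For $r=2^{-j}\e>1/T$, where $j\ge0$, let $M_r^i=\sum_ta^i_t1_{\{r/2\le b^i_t<r\}}$. Rosenthal's inequality for martingale differences $d_t$ \cite{Burk} states that
\[
\E\Big(\sum_td_t\Big)^4\le C\,\E\Big(\sum_t\E[d_t^2\,|\,\text{past}]\Big)^2+C\sum_t\E\, d_t^4.
\]
It gives $\|M^i_r\|_4^4\le C(T^2r^{-2}+Tr^{-3})\le CT^2r^{-2}$. Since $b_t\ge p_{t-1}/2$, the variable $M^i_r$ vanishes on $\{\inf_tp^i_t\ge2r\}$. Lemma~\ref{lem:rare} yields $\E|M^J_r|\le Cr^{1/4}\sqrt T$. The same argument applies to $w$. Summing over $r$, the terms with $b^J_t<\e$ contribute at most $C\e^{1/4}\sqrt T$ to \eqref{eq:decomp}.

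The remaining terms are $\sum_t\rho_\e(b^J_t)(\tilde a^J_t+\tilde w^J_t)$, where
\[
\tilde a^i_t=1_{\{b^i_t\ge\e\}}\frac{a^i_t}{\rho(b^i_t)},\qquad \tilde w^i_t=1_{\{b^i_t\ge\e\}}\frac{w^i_t}{\rho(b^i_t)}.
\]
These martingale differences have conditional covariance at most $I_K$ and size at most $C\e^{-1/2}$. Put $q_k=p_{kL}$. Replace the weight $\rho_\e(b^i_t)$ by $\rho_\e(q^i_{k-1})$ for $\tilde a$ in block $k$ and for $\tilde w$ in block $k+1$, and discard $\tilde w$ in the first block. By orthogonality, \eqref{eq:freeze}, \eqref{eq:TS} and \eqref{eq:scales}, this costs at most $C\e\sqrt T$.

Take uniform variables $\upsilon_k,\upsilon'_k$, independent of each other and of the game. Lemma~\ref{lem:clt}, applied to $\tilde a$ in block $k$ with $\F$ and $\upsilon_k$, gives a vector $\xi_k$. Applied to $\tilde w$ in block $k+1$ with $\G$ and $\upsilon_k'$, it gives a vector $\zeta_k$ for $k<n$. Let $\zeta_n$ be independent of everything, let $Y_0$ be constant, and put $Y_k=(h_{kL},\upsilon_k)$. Since $\xi_k$ is independent of $\Fc_{(k-1)L}$ and $\zeta_k$ is independent of $\Gc_{kL}$, we obtain an $n$-stage system. Its conditional laws of $J$ are the $q_k$.

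The weights $1_{\{J=i\}}\rho_\e(q^i_{k-1})$ are $\Gc_T$-measurable, while $\E[\xi_k|\Gc_T]=\E[\xi_k|\Fc_{kL}]$ and $\E[\zeta_k|\Gc_T]=\E[\zeta_k|\Gc_{(k+1)L}]$. So replacing the block sums by $\sqrt L\,\xi_k$ and $\sqrt L\,\zeta_k$ changes the expectation by at most $Cn\e^{-2/3}L^{1/3}$. By \eqref{eq:scales},
\[
u_T(\mu)\le U_{n,\e}(\mu)+C\e^{1/4}.
\]

\medskip
\noindent\emph{Step 4: Construction of an adversary.} Fix an $n$-stage system and a forecaster $\beta$. We first describe a random \emph{script}, which does not involve $\beta$. Given $X$, draw $Y_0$ from its conditional law. For $k=1,\dots,n$, put $m^i_k=\lfloor Lq^i_{k-1}\rfloor$ if $q^i_{k-1}\ge\e$, and $m_k^i=0$ otherwise, and proceed as follows.
\begin{enumerate}[(a)]
\item Draw $Y_k$ from its conditional law given $(X,Y_{<k},\zeta_{<k})$. Let $S^i_k$ be the image of $\xi^i_k$ under the quantile map to the law of a sum of $m^i_k$ fair signs.
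\item Independently for each $i$, run Lemma~\ref{lem:coins} with $m=m^i_k$, $S=S^i_k$ and fresh fair signs. We call the resulting list of pairs $(c,\sigma)$ the \emph{stack} of arm $i$, and we denote the sum of its signs $c$ by $H^i_k$.
\item Independently for each $i$, draw a standard normal $\zeta^i_k$ from its quantile coupling with $-H^i_k$.
\end{enumerate}
Finally, draw $J$ from its conditional law given $(X,Y,\zeta)$.

By Lemma~\ref{lem:coins}(i), given everything drawn before (b), the vector $\zeta_k$ is standard Gaussian and independent of the signs $\sigma$ of stage $k$. Later draws depend on stage $k$ only through $(Y_k,\zeta_k)$. Hence $(X,Y,\zeta,J)$ has the law of the given stage system. Conditionally on it, the sequences $\sigma$ are independent and uniform subject to their sums. These sums are functions of $Y_{\le k}$, and $\xi_k$ is independent of $Y_{<k}$. Consequently:
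\begin{itemize}
\item[(P1)] given $Y_{<k}$ and the signs $\sigma$ of earlier stages, the signs $\sigma$ of stage $k$ are independent and fair;
\item[(P2)] given $Y_{\le k}$ and the signs $\sigma$ of the first $k$ stages, $J$ has law $q_k$.
\end{itemize}

The adversary performs (a) at the start of block $k$ and (c) at its end. He performs (b) gradually during the block. In round $t$ of block $k$, let $\hat p_t$ be the conditional law of $J$ in the script, given $Y_{<k}$ and the signs $\sigma$ entered in the stacks so far, with the current stack lengths treated as constants. The adversary knows $\hat p_t$ and $b_t$, and he distinguishes two cases.
\begin{itemize}
\item If $|b_t-\hat p_t|_1>n^{-1/2}$, the round is a \emph{penalty round}, and he plays $g^i_t=1_{\{\hat p^i_t>b^i_t\}}$.
\item Otherwise the round is \emph{regular}, and he tosses one fair sign $c_t$. Arm $i$ is \emph{active} if $b^i_t\ge\e/2$ and its stack has fewer than $m^i_k$ entries. For an active arm, he draws $\sigma^i_t$ by the rule of Lemma~\ref{lem:coins}, as if $c_t$ were the next sign $c$ of its stack. For an inactive arm, $\sigma^i_t=c_t$. He plays $g^i_t=(1+\sigma^i_t)/2$. If $I_t$ is active, he appends $(c_t,\sigma_t^{I_t})$ to its stack. All other draws are forgotten.
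\end{itemize}
After the last round of the block, he completes the stacks privately with fresh signs. We call these last entries \emph{virtual}.

In this step and the next, let $\Fc_t$ be generated by $h_t$, by $Y_0$ and the signals of completed blocks, and by the signs $\sigma$ entered so far. At the end of block $k$, the virtual signs are added one at a time, and then $Y_k$ is added. The type of round $t$ and its active arms are $\Fc_{t-1}$-measurable, and given the past, $I_t$ is independent of the draws of that round.

Once the forgotten draws are integrated out, the joint law of the script and the forecaster's observations is a product of two kinds of factors. The first are the kernels of the script, each used exactly once; the order in which the stacks of one stage are filled does not affect their product. The second are the probabilities $b_t^{I_t}$ and the factors $1/2$ for signs shown on inactive arms, which depend only on information recorded in $\F$. So the law is the same as if the script were drawn first and its signs $\sigma$ were uncovered on request. In particular, the script has the law described above, and
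\begin{equation}\label{eq:post}
\hat p_t=\P(J=\cdot\,|\,\Fc_{t-1}),\qquad q_k=\P(J=\cdot\,|\,\Fc_{kL}),
\end{equation}
where we used (P2). By (P1), each newly uncovered sign $\sigma$ is fair given the preceding information in $\F$ and the arm chosen.

\medskip
\noindent\emph{Step 5: The lower bound.} Let $N$ be the expected number of penalty rounds. By \eqref{eq:post}, in such a round
\[
\E[g^J_t-g^{I_t}_t\,|\,\Fc_{t-1}]=(\hat p_t-b_t)\cdot g_t=\tfrac12|\hat p_t-b_t|_1\ge\tfrac12n^{-1/2}.
\]
Put $D^i_t=\sigma^i_t-c_t$ in regular rounds, and $D^i_t=0$ in penalty rounds. Since $c_t$ and the observed sign are both fair, $\E D_t^{I_t}=0$. Thus
\begin{equation}\label{eq:low}
\E\big[\max_iX^i_T\big]\ge\E[X^J_T]\ge\E[X^J_0]+\tfrac12n^{-1/2}N+\tfrac12\E\sum_tD^J_t .
\end{equation}
We fix $i$ and approximate $\sum_tD^i_t$ in $L^1$ in three stages. Note that $D^i_t=0$ unless arm $i$ is active.

First, $\sum_tD^i_t\big(1-1_{\{I_t=i\}}/b^i_t\big)$ is a martingale. By Lemma~\ref{lem:coins}(ii), its second moment is at most
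\begin{equation}\label{eq:err1}
\E\sum_t1_{\{I_t=i\}}\frac{(D^i_t)^2}{(b^i_t)^2}\le C\e^{-2}n\sqrt L\le C\e^{1/2}T.
\end{equation}

Second, we have the identity
\begin{equation}\label{eq:kappa}
\sum_t1_{\{I_t=i\}}\frac{D^i_t}{b^i_t}-\sum_{k:\,q^i_{k-1}\ge\e}\frac{S^i_k-H^i_k}{q^i_{k-1}}=\sum\kappa\,(\sigma-c).
\end{equation}
The last sum runs over all entries in the stacks of arm $i$. The weight is $\kappa=1/b^i_t-1/q^i_{k-1}$ for an entry made in round $t$ of block $k$, and $\kappa=-1/q^i_{k-1}$ for a virtual entry. Each weight is known in $\F$ before its entry is uncovered. Hence $\sum\kappa\sigma$ is a martingale in $\F$, and $\sum\kappa c$ is a martingale in the filtration of all draws. The $L^2$ norm of \eqref{eq:kappa} is therefore at most $2(\E\sum\kappa^2)^{1/2}$.

By \eqref{eq:post}, \eqref{eq:freeze} and the definition of a regular round,
\begin{equation}\label{eq:reg}
\E\sum_k\ \sum_{t\text{ regular in block }k}|b_t-q_{k-1}|^2\le CT/n.
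\end{equation}
So the entries that are not virtual contribute at most $C\e^{-4}T/n$ to $\E\sum\kappa^2$. To count the virtual entries, let $\chi_t$ indicate that round $t$ is regular and $b^i_t\ge\e/2$. If $q^i_{k-1}\ge\e$, the number of virtual entries of arm $i$ in block $k$ is at most
\[
\Big(Lq^i_{k-1}-\sum_t\chi_t1_{\{I_t=i\}}\Big)^+\le\sum_t|q^i_{k-1}-\chi_tb^i_t|+\Big|\sum_t\chi_t\big(1_{\{I_t=i\}}-b^i_t\big)\Big|,
\]
where the sums run over the block. The last term has mean at most $\sqrt L$. A term of the first sum is at most $1$ in a penalty round, and at most $2|q^i_{k-1}-b^i_t|$ in a regular round. Using \eqref{eq:reg} again, we obtain
\begin{equation}\label{eq:err2}
\E\sum\kappa^2\le C\e^{-4}T/n+C\e^{-2}\big(N+Tn^{-1/2}+n\sqrt L\big)\le C\e^{1/2}T+C\e^{-2}N.
\end{equation}

Third, the last assertion of Lemma~\ref{lem:clt} and the bound $|\sqrt{\lfloor x\rfloor}-\sqrt x|\le1$ give
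\begin{equation}\label{eq:err3}
\E\bigg[1_{\{q^i_{k-1}\ge\e\}}\Big|\frac{S^i_k-H^i_k}{2q^i_{k-1}}-\sqrt L\,\rho_\e(q^i_{k-1})(\xi^i_k+\zeta^i_k)\Big|\bigg]\le C\e^{-1}L^{1/3}.
\end{equation}
It remains to restore the terms of \eqref{eq:stage} with $q^i_{k-1}<\e$. Their sum
\[
n^{-1/2}\sum_k1_{\{q^i_{k-1}<\e\}}\,\rho(\e)(\xi^i_k+\zeta^i_k)
\]
is a sum of two martingale transforms, and it has $L^4$ norm at most $C\e^{-1/2}$. By Lemma~\ref{lem:rare}, it contributes at most $C\e^{1/4}$ to the payoff.

Let $P$ be the payoff \eqref{eq:stage} of the stage system. Inserting \eqref{eq:err1}, \eqref{eq:err2} and \eqref{eq:err3} into \eqref{eq:low}, and using \eqref{eq:scales}, we find
\[
\E\big[\max_iX^i_T\big]\ge\sqrt T\,(P-C\e^{1/4})+\tfrac12n^{-1/2}N-C\e^{-1}\sqrt N .
\]
For every $N\geq0$, the last two terms add up to at least $-C\e^{-2}n^{1/2}\ge-C\e^{1/4}\sqrt T$. The forecaster and the stage system were arbitrary, so $u_T(\mu)\ge U_{n,\e}(\mu)-C\e^{1/4}$. Since $\e^{1/4}=T^{-1/112}$, the proof is complete.
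\end{proof}

\begin{remark}
We have not tried to optimize the exponent. Steps 2 and 3 apply to every adversary in the finite game. They show that the worst-case Bayesian regret of the Thompson sampling rule \eqref{eq:TS} is asymptotically equal to the minimax regret.
\end{remark}

\begin{remark}
Let $U(t,\mu)$ be the value \eqref{eq:U} with the integrals taken over $[t,1]$. Formally, dynamic programming leads to
\[
-\partial_tU=\frac12\sum_{i=1}^K\sup_\eta\Big\{\int(D_\mu U)^i\,d\eta+\Big(\int(D_\mu U)^i\,d\mu\Big)\iint\delta^2_\mu U\,d\eta\,d\eta\Big\},
\]
where $\eta$ ranges over signed measures of mass zero and the derivatives are those of \cite{BEHZ}. This equation involves the full second linear derivative, rather than only the partial Hessian of \cite{BEHZ}. We do not use it, and we do not claim a comparison principle for it.
\end{remark}

\section{Applications}

\subsection{An application to the price of adaptivity}\label{sec:price}

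Starting from $X_0=0$, define the minimax pseudo-regret by
\[
\bar R_T:=\inf_\beta\sup_\alpha\max_i\E[X^i_T].
\]
It dominates the minimax regret against sequences of gains fixed in advance. The next theorem is proved in Section~\ref{sec:proofs}.

\begin{theorem}\label{thm:price}
\begin{enumerate}[(i)]
\item For every $K\ge2$, $\displaystyle\liminf_{T\to\infty}R_T/\bar R_T\ge2$.
\item For two arms, $1<\Gamma_2\le\frac12+\sqrt{\frac12\log2}<1.089$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof shows that, for two arms, the systems with $\F=\G$ have optimal value exactly $1$. The strict inequality in (ii) therefore means that the adversary gains from keeping a hidden state, even in the limit. We do not have a closed form for $\Gamma_K$.
\end{remark}

\subsection{An application to prediction with announced strategies}

We turn to the game of \cite{BEZ} and \cite[Section 4.2]{BEHZ}. Neither player observes $X_0\sim\mu$. In round $t$, the adversary chooses a law $a_t$ on $\{0,1\}^K$ and the forecaster chooses $b_t\in\Delta$, both as functions of the public history. Then $g_t\sim a_t$ and $I_t\sim b_t$ are drawn independently, and $(a_t,I_t,g_t^{I_t})$ is added to the public history. Let $v_T^{\rm ann}(\mu)$ be the value of $\inf\sup\E[\max_iX^i_T]$ in this game.

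The full information game with terminal payoff $\phi_0(x)=\int\max_i(x^i+z^i)\,\mu(dz)$ has value functions
\begin{equation}\label{eq:full}
\phi_{l+1}(x)=\min_{b\in\Delta}\ \max_{g\in\{0,1\}^K}\big[\phi_l(x+g)-b\cdot g\big].
\end{equation}

\begin{theorem}\label{thm:ann}
For all $K$, $T$ and $\mu\in\Pc_1(\R^K)$, we have $v^{\rm ann}_T(\mu)=\phi_T(0)$.
\end{theorem}

\begin{proof}
Put $Z_t=X_t-X_0$. Since $X_0$ is independent of the play, the payoff is $\E\phi_0(Z_T)$. By induction, $\phi_l(x+r\one)=\phi_l(x)+r$ for $r\in\R$.

If the adversary uses Dirac masses, then $Z_t$ is a function of the public history. Against a given forecaster, he can therefore choose in each round a vector $g$ attaining the maximum in \eqref{eq:full} for $b=b_t$ and $x=Z_{t-1}$. This makes $\phi_{T-t}(Z_t)$ a submartingale, so $v^{\rm ann}_T(\mu)\ge\phi_T(0)$.

Conversely, let $b^*_l(x)$ be a minimizer in \eqref{eq:full}, and let $\nu_t$ be the conditional law of $Z_t$ given the public history. It is the convolution, over $r\le t$, of the laws of $g-g^{I_r}\one$ under $a_r$ conditioned on the observed coordinate. Hence it can be computed without knowing the strategies. Let the forecaster play $b_t=\int b^*_{T-t}(x)\,\nu_{t-1}(dx)$. Given the public history before round $t$, the variables $Z_{t-1}$, $g_t$ and $I_t$ are independent. The conditional mean of $\phi_{T-t}(Z_t)$ is thus
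\[
\int\sum_ga_t(g)\big[\phi_{T-t}(x+g)-b^*_{T-t}(x)\cdot g\big]\,\nu_{t-1}(dx)\le\int\phi_{T-t+1}\,d\nu_{t-1}.
\]
Iterating gives $v^{\rm ann}_T(\mu)\le\phi_T(0)$.
\end{proof}

In particular, $v_T^{\rm ann}(\delta_0)$ is the minimax regret of prediction with $K$ experts. By \cite{DK}, $v_T^{\rm ann}(\delta_0)/\sqrt T$ converges to the value at the origin of the solution of the expert prediction PDE. For $K=2$ the limit is $1/\sqrt{2\pi}$ \cite{Cover}.

\section{Proofs of the results in Section~\ref{sec:price}}\label{sec:proofs}

\subsection{Estimates on the two terms}

Let $\bar\Gamma_K$ be the supremum of $\E\,\Ic(B)$ over all systems.

\begin{lemma}\label{lem:two}
We have $\limsup_{T}\bar R_T/\sqrt T\le\bar\Gamma_K$, and
\[
2\bar\Gamma_K\le\Gamma_K\le\bar\Gamma_K+\sqrt{\tfrac12(K-1)\log K}.
\]
\end{lemma}

\begin{proof}
The number $\bar R_T$ is the value of the game in which the adversary privately chooses an index $J$ before the first round and receives $X^J_T$. Repeat Steps 1--3 of the proof of Theorem~\ref{thm:main} with this $J$, which we add to $\Gc_0$. Now $\E w^J_t=0$, so the terms $w$ disappear from \eqref{eq:decomp}, and all the $\zeta_k$ can be taken independent of everything else. The construction in Lemma~\ref{lem:stage} then gives a system in which $W$ is independent of $(J,\F)$, so that $\E\,\Ic(W)=0$. This proves the first claim.

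Given any system for $\delta_0$, replace $\G$ by $\F$ and $W$ by $B$. The result is a system with payoff $2\E\,\Ic(B)$. Hence $\Gamma_K\ge2\bar\Gamma_K$.

For the last inequality, take any system and put
\[
M^i=\Ic^i_\e(W)-\frac12\sum_j\int_0^1\sqrt{p^j_{t-}}\,dW^j_t .
\]
The subtracted term has mean zero and does not depend on $i$, so $\E M^J=\E\,\Ic^J_\e(W)$. The quadratic variation of $M^i$ is
\[
A^i=\int_0^1\Big(\rho_\e(p^i_t)^2-\rho_\e(p^i_t)\sqrt{p^i_t}+\tfrac14\Big)dt.
\]
Conditioning on $\Fc_t$ under the integral gives
\[
\E A^J\le\tfrac K4-\tfrac12(1-K\e)+\tfrac14=\tfrac{K-1}4+\tfrac{K\e}2.
\]
For $\lambda>0$, each $\exp(\lambda M^i-\lambda^2A^i/2)$ has mean one. By Jensen's inequality, $\E[\lambda M^J-\lambda^2A^J/2]\le\log K$. Letting $\e\to0$, we get $\E\,\Ic(W)\le\lambda^{-1}\log K+\lambda(K-1)/8$. It remains to optimize over $\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:price}}

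Since $\bar R_T$ is at least a constant multiple of $\sqrt T$ \cite{ACFS}, we have $\bar\Gamma_K>0$. Part (i) now follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:two}.

Let $K=2$. Write $p$ for $p^1$, and put $\theta^i_t=d\langle p,B^i\rangle_t/dt$. Then
\begin{equation}\label{eq:cov}
\E\,\Ic^J_\e(B)=\E\int_0^1\big(\rho_\e(p_t)\theta^1_t-\rho_\e(1-p_t)\theta^2_t\big)\,dt.
\end{equation}

\medskip
\noindent\emph{Step 1: The upper bound.} For $\delta>0$, let $f_\delta(x)=\sqrt{(x+\delta)(1-x+\delta)}$. On $[0,1]$ we have $f_\delta\le\frac12+\delta$ and $f_\delta''\le-1/(4f_\delta^3)$. Apply It\^o's formula to $\sqrt{1-t}\,f_\delta(p_t)$. The jump terms are nonpositive by concavity, and the continuous part of $p$ has quadratic variation at least $|\theta_t|^2dt$. Therefore
\[
\frac12+\delta\ge\E\int_0^1\Big(\frac{f_\delta(p_t)}{2\sqrt{1-t}}+\frac{\sqrt{1-t}\,|\theta_t|^2}{8f_\delta(p_t)^3}\Big)dt\ge\E\int_0^1\frac{|\theta_t|}{2f_\delta(p_t)}\,dt.
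\]
Also,
\[
\rho_\e(x)^2+\rho_\e(1-x)^2\le\frac{(1+\delta/\e)(1+2\delta)}{4f_\delta(x)^2}.
\]
Use the Cauchy--Schwarz inequality in \eqref{eq:cov}, and let $\delta\to0$ and then $\e\to0$. This gives $\bar\Gamma_2\le\frac12$, and Lemma~\ref{lem:two} yields the upper bound in (ii). If $\F=\G$, the same estimate applies to $W$, so such a system has payoff at most $1$.

\medskip
\noindent\emph{Step 2: A system with payoff one.} Let $\F$ be generated by independent scalar Brownian motions $V$ and $V'$, and solve
\[
dp_t=\frac{2p_t(1-p_t)}{\sqrt{1-t}}\,dV_t,\qquad p_0=\frac12 .
\]
On compact subintervals of $[0,1)$, the process $\log(p_t/(1-p_t))$ has bounded drift and deterministic volatility $2/\sqrt{1-t}$. So $p_t\in(0,1)$ for $t<1$, and by Girsanov's theorem $p_{1/2}$ has full support. Let $p_1=\lim_{t\to1}p_t$, draw $J$ with $\P(J=1|\Fc_1)=p_1$, and define a Brownian motion $B$ by
\[
dB^1=\sqrt{1-p}\,dV+\sqrt p\,dV',\qquad dB^2=-\sqrt p\,dV+\sqrt{1-p}\,dV'.
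\]
Put $f(x)=\sqrt{x(1-x)}$. As $\e\to0$, the integrand in \eqref{eq:cov} increases to $f(p_t)/\sqrt{1-t}$. By It\^o's formula, this process is a martingale on $[0,1)$. Hence, given $\Fc_t$, the interval $[t,1]$ contributes $\sqrt{1-t}\,f(p_t)$ to the mean of $\Ic(B)$. With $\G=\F$ and $W=B$, the total payoff is $2f(\frac12)=1$. The interval $[\frac12,1]$ contributes $\sqrt2\,f(p_{1/2})$, conditionally on $\Fc_{1/2}$.

\medskip
\noindent\emph{Step 3: A strict improvement.} Let $\varphi$ be the standard normal density, and define $z$ by $\int_z^\infty\varphi=p_{1/2}$. The event $E=\{z>4\}$ belongs to $\Fc_{1/2}$ and has positive probability. On $E$ we modify the system after time $\frac12$. We keep $p$ constant, and we let $W$ follow the increments of a new Brownian motion, which is independent of $\F$ and is added to $\G$. Writing $p=p_{1/2}$, we put $J=1$ exactly when
\[
\Theta:=\sqrt2\,\Big(\sqrt{1-p}\,(W^1_1-W^1_{1/2})-\sqrt p\,(W^2_1-W^2_{1/2})\Big)>z.
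\]
On $E$, the variable $\Theta$ is standard normal given $\Fc_1$. So we still have $\P(J=1|\Fc_t)=p_t$, and the contribution of $[0,\frac12]$ is unchanged. On $E$, the conditional contribution of $[\frac12,1]$ is now
\[
\frac{\E[\Theta1_{\{\Theta>z\}}\,|\,\Fc_{1/2}]}{2\sqrt2\,f(p)}=\frac{\varphi(z)}{2\sqrt2\,f(p)}.
\]
Since $\varphi(z)\ge zp>4f(p)^2$, this is strictly larger than $\sqrt2\,f(p)$. Hence $\Gamma_2>1$. \qed

\end{document}
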